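\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\eps}{\varepsilon}

\title{The Limit of Uncoded Block Transceivers and Its Attainment by Iterated Decision Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much power is needed to send uncoded bits through a known matrix channel at a given rate and bit error rate (BER), when the linear precoder, the block length and the detector are all free. We show that the answer is the value of a power allocation problem with two constraints, up to a factor that tends to one with the BER target tending to zero, uniformly over channels of a given rank. The lower bound rests on a dimension-free inequality, with a sharp constant, for the mutual information of linearly precoded bits. The upper bound is attained by a deterministic precoder and an iterated soft decision feedback detector, analyzed with its actual decisions fed back. At a fixed rate, the geometric mean of the channel eigenvalues, which governs the classical decision feedback designs, is replaced by the largest eigenvalue. At a large rate of $\beta$ bits per real dimension, the optimal uncoded transceiver needs $1+1/(6\beta^3)+O(\beta^{-4})$ times the Shannon limit on power. On every channel whose capacity is at least $4.02$ bits per real dimension, $99.7\%$ of capacity is achievable at a BER of $10^{-6}$ with no error-correcting code.
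\end{abstract}

\section{Introduction}

A block transceiver multiplies a vector of data symbols by a precoding matrix, sends the result through a linear channel, and detects the symbols from the received block. When the channel is known and the form of the detector is fixed in advance, the best precoder can often be written down. This was done for linear detectors in \cite{PCL}. For the intra-block decision feedback detector (BDFD) it was done by Xu, Davidson, Zhang and Wong \cite{Xu}; see also \cite{UCD}. Their design gives every symbol the same mean squared error, determined by a geometric mean of eigenvalues. It minimizes the dominant terms of the bit error rate (BER) of the BDFD, provided that past decisions are correct and residual interference is treated as Gaussian.

The BDFD is a substitute for optimal detection, so these results leave open how well a linear precoder can do with the best detector, and whether decision feedback can do equally well. Precoders for maximum likelihood detection have been optimized in small dimensions \cite{Collin} and constructed from lattices \cite{Bergman}. In general, the right singular vectors of the precoder are the obstacle to optimization \cite{PP}.

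The goal of this paper is to answer both questions at low BER. Let the channel have eigenvalues $\lambda_1,\dots,\lambda_K$, let the rate be $R$ bits per channel use, and let the target BER be $\eps=Q(\sqrt\Gamma)$. We prove that the least power over all linear precoders and all detectors is asymptotically
\begin{equation}\label{eq:Pstar}
\begin{aligned}
P_\star=\min_{\gamma_1,\dots,\gamma_K\ge0}\quad&\sum_k\frac{\gamma_k}{\lambda_k}\\
\text{subject to}\quad&\sum_k\gamma_k\ge R\,\Gamma,\\
&\frac12\sum_k\log(1+\gamma_k)-\frac1{12R^3}\Bigl(\sum_k\frac{\gamma_k}{1+\gamma_k}\Bigr)^4\ge R\log2 .
\end{aligned}
\end{equation}
The first constraint is the matched filter bound. The second is Shannon's bound with a quartic correction that no precoder can avoid. Theorem~\ref{thm:main} shows that the relative error is $O((R+\log\Gamma)^{-4})$, which at high rates is smaller than the effect of the correction. It also shows that iterated soft decision feedback attains this limit with error propagation included. Theorem~\ref{thm:num} gives a numerical guarantee that holds for any number of eigenmodes.

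Several lines of earlier work are close to ours. Iterated decisions were used to approach the matched filter bound in \cite{ChanWornell}, and were combined with precoding and outer codes in \cite{Yuan}. The replica analysis of randomly spread binary signals \cite{Tanaka} predicts a sharp transition to nearly interference-free performance. Spatial coupling \cite{KRU} lets iterative receivers reach that transition \cite{TTK}, with a gap to the capacity of the scalar Gaussian channel that vanishes at high signal-to-noise ratio (SNR) \cite{TS}. However, at $\beta$ bits per dimension, signatures with independent entries cost a factor of about $1+1/(2\beta)$ in power through the spread of their spectrum alone \cite{VS}. We show that the optimal factor is about $1+1/(6\beta^3)$.

Randomly rotated precoders can have any spectrum. Their replica analysis is in \cite{Takeda}, and it was proved under a high-temperature condition in \cite{LFSW}. Orthogonal and vector approximate message passing \cite{OAMP,VAMP} attain the predicted performance when a certain fixed point is unique. The random multiplexing framework \cite{RM} optimizes power for such precoders, and its optimality statements assume this uniqueness, which fails close to capacity at high rates. The coupled scheme of \cite{Takeuchi} dispenses with uniqueness, but it draws its blocks independently and so does not prescribe the spectrum of the whole matrix. All these results concern particular ensembles.

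There are two new ingredients here. The first is a converse that holds for every precoder (Lemma~\ref{lem:quartic}). The second is a coupled precoder that has an arbitrary prescribed spectrum and needs no uniqueness assumption (Proposition~\ref{prop:ach}). We borrow the soft decision function from \cite{OAMP}, the analysis on graphs of large girth from \cite{Gallager}, and the idea of shifting a stalled decoding front from \cite{Yedla}. Polynomial test functions were used to bound scalar Fisher information in \cite{Jarrett,JB}. No replica prediction is assumed. Our results describe a limit: the block lengths in the construction are very large, and we do not optimize them.

\textit{Notation:} Vectors and matrices are bold and real. Logarithms are natural, $h$ is the binary entropy function, $Z$ is a standard normal variable, and $Q(x)=\Pr(Z>x)$. The symbol $\preceq$ denotes the semidefinite order. The Wasserstein distance $W_1$ between two laws on the line is the least value of $E|X-Y|$ over their couplings.

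\section{Block-by-block Transmission}

After noise whitening, one use of the channel maps $\mb u$ to $\mb H\mb u$ plus standard Gaussian noise. Let $\lambda_1\ge\dots\ge\lambda_K>0$ be the nonzero eigenvalues of $\mb H^T\mb H$. We call the corresponding eigenvectors modes. A complex channel is covered by its real representation. A dispersive channel with a guard interval is covered by counting one guarded block as one use.

A \emph{transceiver} sends a uniformly distributed $\mb s\in\{\pm1\}^M$ over $N$ uses by means of a precoder $\mb F$, so that
\[
\mb y=\mb A\mb s+\mb z,\qquad \mb A=(\mb I_N\otimes\mb H)\mb F,\qquad \mb z\sim\mathcal N(\mb 0,\mb I).
\]
Its detector is an arbitrary function of $\mb y$. Its rate is $M/N$, its power is $\tr(\mb F\mb F^T)/N$, and its BER is the error probability averaged over the $M$ bits. We call $\mb J=\mb A^T\mb A$ its Gram matrix. A $2^\beta$-ary PAM symbol can be written as $\sum_{i<\beta}2^is_i$, so the model includes QAM with any bit loading. A different labelling of such symbols changes the BER by a factor of at most $\beta$.

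We call $(R,P,\eps)$ \emph{achievable} if there is a sequence of transceivers whose rates tend to $R$ and whose powers and BERs have upper limits at most $P$ and $\eps$. Let $P_{\min}(R,\eps)$ be the infimum of such $P$. Throughout, $\Gamma=Q^{-1}(\eps)^2$.

For a rate $R$ and a vector $\bg\in[0,\infty)^K$ of received SNRs, define
\[
P(\bg)=\sum_k\frac{\gamma_k}{\lambda_k},\quad
\bar\gamma=\frac1R\sum_k\gamma_k,\quad
c=\frac1R\sum_k\frac{\gamma_k}{1+\gamma_k},\quad
\ell(v)=\frac1{2R}\sum_k\log(1+v\gamma_k).
\]
The constraints in \eqref{eq:Pstar} then read $\bar\gamma\ge\Gamma$ and $\ell(1)-c^4/12\ge\log 2$. We have $c\le K/R$, and for $v>0$,
\begin{equation}\label{eq:ell}
\ell(v)\ge\ell(1)+\frac c2\log v,\qquad \ell(v)\ge\frac1{2R}\log(1+vR\bar\gamma).
\end{equation}
The first bound follows from $1-x+xv\ge v^x$ with $x=\gamma_k/(1+\gamma_k)$. The second follows by expanding $\prod_k(1+v\gamma_k)$.

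Let $I_b(\rho)$ and $m(\rho)$ be the mutual information and the minimum mean squared error of the scalar channel $\sqrt\rho\,s+Z$ with $s$ uniform on $\{\pm1\}$. It is known that $I_b'=m/2$ \cite{GSV} and that $-m'$ is the mean square of the posterior variance \cite{GWSV}. Thus $m'\le-m^2$, and
\[
\nu(\rho)=\bigl(1/m(\rho)-\rho\bigr)^{-1}
\]
is positive, continuous and nonincreasing, with $\nu(0)=1$. Define
\begin{equation}\label{eq:psi}
\psi(v)=\sup_{\rho\ge0}\bigl\{I_b(\rho)-\tfrac12\log(1+v\rho)\bigr\},\qquad 0\le v\le1 .
\end{equation}
This function is nonnegative and nonincreasing, and $\psi(0)=\log2$. It is convex and lower semicontinuous, and hence continuous. The $\rho$-derivative of the expression in braces has the sign of $\nu(\rho)-v$. Therefore
\begin{equation}\label{eq:att}
v=\nu(\rho)\quad\Longrightarrow\quad\psi(v)=I_b(\rho)-\tfrac12\log(1+v\rho).
\end{equation}

\section{Minimum Power Transceivers}

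We proceed in two stages. Section~\ref{sec:lb} derives constraints that every transceiver obeys. Sections~\ref{sec:det} and~\ref{sec:gram} construct transceivers, which are shown in Section~\ref{sec:ber} to meet those constraints asymptotically.

\subsection{A lower bound for all precoders and detectors}\label{sec:lb}

The main step is to quantify the information lost because the data are binary.

\begin{lemma}\label{lem:quartic}
For every real matrix $\mb A$, with $\mb J=\mb A^T\mb A$ and $\mb C=\mb J(\mb I+\mb J)^{-1}$,
\begin{equation}\label{eq:quartic}
I(\mb s;\mb A\mb s+\mb z)\le\frac12\log\det(\mb I+\mb J)-\frac1{12}\sum_{i,j}C_{ij}^4 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $S=\sum_{i,j}C_{ij}^4$, which we may assume is positive. The whitened output $\mb t=(\mb I+\mb A\mb A^T)^{-1/2}\mb y$ has identity covariance. It equals $\sum_i\mb b_is_i$ plus independent nondegenerate Gaussian noise, where $\mb b_i^T\mb b_j=C_{ij}$. Let $p$ be its density and let $\mathcal F(\mb t)=E\|\nabla\log p(\mb t)+\mb t\|^2$. For a polynomial vector field $\boldsymbol\xi$, integration by parts and the Cauchy--Schwarz inequality give
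\begin{equation}\label{eq:cs}
\bigl(E[\mb t^T\boldsymbol\xi-\operatorname{div}\boldsymbol\xi]\bigr)^2\le\mathcal F(\mb t)\,E\|\boldsymbol\xi\|^2 .
\end{equation}
Put $u_i=\mb b_i^T\mb t$ and $q_i=u_i^3-3C_{ii}u_i$, and take $\boldsymbol\xi=\sum_i\mb b_iq_i$.

We have $E[u_iu_j]=C_{ij}$, and $u_i$ is $\sum_kC_{ik}s_k$ plus Gaussian noise independent of $\mb s$. The odd cumulants of a bit vanish, and its fourth and sixth cumulants are $-2$ and $16$. Hence
\[
E[\mb t^T\boldsymbol\xi-\operatorname{div}\boldsymbol\xi]=\sum_iE[u_i^4-6C_{ii}u_i^2+3C_{ii}^2]=-2S .
\]
When $E[q_iq_j]$ is expanded in cumulants, the terms with an explicit factor $C_{ii}$ or $C_{jj}$ cancel, which leaves
\[
E[q_iq_j]=6C_{ij}^3-18\,C_{ij}\sum_kC_{ik}^2C_{jk}^2+16\sum_kC_{ik}^3C_{jk}^3 .
\]
Let $\mb C_2$ and $\mb C_3$ have entries $C_{ij}^2$ and $C_{ij}^3$. Then
\[
E\|\boldsymbol\xi\|^2=\sum_{i,j}C_{ij}E[q_iq_j]=6S-18\tr(\mb C_2^3)+16\tr(\mb C_3\mb C\mb C_3).
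\]
Since $\mb C\preceq\mb I$, the last trace is at most $\sum_{i,j}C_{ij}^6$. All terms of $\tr(\mb C_2^3)=\sum_{i,j,k}C_{ij}^2C_{jk}^2C_{ki}^2$ are nonnegative. Keeping those with $k\in\{i,j\}$ and using $C_{ij}^2\le\max\{C_{ii}^2,C_{jj}^2\}$ gives $\tr(\mb C_2^3)\ge\sum_{i,j}C_{ij}^6$. Thus $E\|\boldsymbol\xi\|^2\le6S$, and \eqref{eq:cs} yields $\mathcal F(\mb t)\ge2S/3$.

Let $\mb t_\tau=\sqrt\tau\,\mb t+\sqrt{1-\tau}\,\mb z'$, where $\mb z'$ is an independent standard Gaussian vector. It has the same form as $\mb t$, with $\tau\mb C$ in place of $\mb C$, so $\mathcal F(\mb t_\tau)\ge2\tau^4S/3$. The difference $\frac12\log\det(\mb I+\mb J)-I(\mb s;\mb y)$ is the relative entropy of $\mb t$ with respect to $\mathcal N(\mb0,\mb I)$. By the integrated de Bruijn identity \cite[Ch.~5]{BGL}, it equals
\[
\int_0^1\mathcal F(\mb t_\tau)\frac{d\tau}{2\tau}\ge\frac S{12}.
\]
\end{IEEEproof}

Now consider any transceiver with rate $R=M/N$, power $P$ and BER $\eps<1/2$. Let $\mb B$ be the $KN\times KN$ covariance matrix of the received signal in the coordinates of the modes. It has the same nonzero eigenvalues as $\mb J$. Let $\gamma_k$ be the average of the $N$ diagonal entries of $\mb B$ that belong to mode $k$. Then $P(\bg)\le P$ and $\tr\mb J=M\bar\gamma$.

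Even if all other bits are known, bit $i$ has error probability at least $Q(\sqrt{J_{ii}})$. Since $Q(\sqrt x)$ is convex, $\eps\ge Q(\sqrt{\bar\gamma})$.

Next, the tangent to $x^4$ at $x=c$ gives $\sum_{i,j}C_{ij}^4\ge\sum_iC_{ii}^4\ge4c^3\tr\mb C-3Mc^4$. Lemma~\ref{lem:quartic} therefore implies
\[
I(\mb s;\mb y)\le\tr f(\mb B)+\frac{Mc^4}4,\qquad f(x)=\frac12\log(1+x)-\frac{c^3}3\,\frac x{1+x}.
\]
The function $f$ is concave on $[0,\infty)$ when $c^3\le3/4$, which holds if $R\ge2K$. In that case Jensen's inequality gives $\tr f(\mb B)\le N\sum_kf(\gamma_k)=M(\ell(1)-c^4/3)$. Fano's inequality gives $I(\mb s;\mb y)\ge M(\log2-h(\eps))$. This proves the following.

\begin{proposition}\label{prop:conv}
For every transceiver with rate $R$, power $P$ and BER $\eps<1/2$, there is a $\bg$ with $P(\bg)\le P$ and $\bar\gamma\ge\Gamma$. If $R\ge2K$, this $\bg$ also satisfies $\ell(1)-c^4/12\ge\log2-h(\eps)$.\hfill$\Box$
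\end{proposition}

\subsection{The iterated BDFD}\label{sec:det}

We start from an \emph{inner precoder} with $L$ inputs, whose matrix $\mb A$ has nonzero columns $\mb a_1,\dots,\mb a_L$. Suppose that each input $k\ne j$ has been cancelled up to an error of variance $v_k$. The best unbiased linear estimate of input $j$ then has signal-to-interference-and-noise ratio (SINR)
\begin{equation}\label{eq:rho}
\rho_j(\mb v)=\mb a_j^T\Bigl(\mb I+\sum_{k\ne j}v_k\mb a_k\mb a_k^T\Bigr)^{-1}\mb a_j
=\min_{\mb x:\,x_j=1}\Bigl\{\mb x^T\mb J\mb x+\sum_{k\ne j}\frac{x_k^2}{v_k}\Bigr\},
\end{equation}
where $x_k=0$ is imposed if $v_k=0$. This is nonincreasing in $\mb v$. The idealized BDFD uses only $v_k\in\{0,1\}$. Our detector lowers the $v_k$ gradually, over rounds $t=0,\dots,T$.

\emph{Transmitter.} Let $b$ be a power of two, and let $\mb W$ be an orthogonal Hadamard matrix with entries $\pm b^{-1/2}$. Take a finite covering graph of the complete bipartite graph $K_{L,b}$ with girth greater than $4T+4$. Such covers exist because free groups are residually finite. The cover has \emph{data nodes} of types $j=1,\dots,L$ and \emph{channel nodes} of types $l=1,\dots,b$. Each node has exactly one neighbor of each type on the other side.

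Each data node holds its own vector $\mb s$ of $b$ bits. It forms $\mb x=\mb W\mb s$ and passes $x_l$ to its neighbor of type $l$. Each channel node sends its $L$ inputs through the inner precoder, on its own channel uses. The result is a linear precoder with the same rate and power as the inner precoder.

\emph{Receiver.} Each edge carries an estimate $\hat x$ of its value $x$, initially zero. Let $e_j^t$ be the mean squared error of these estimates at the start of round $t$, averaged over the edges of a data node of type $j$. These numbers are deterministic. For type $j$, write $\rho=\rho_j(\mb e^t)$. Round $t$ has two steps.
\begin{enumerate}
\item A channel node with output $\mb y$ and current estimates $\hat x_1,\dots,\hat x_L$ sends to its neighbor of type $j$ the value
\[
r=\frac1\rho\,\mb a_j^T\Bigl(\mb I+\sum_{k\ne j}e_k^t\mb a_k\mb a_k^T\Bigr)^{-1}\Bigl(\mb y-\sum_{k\ne j}\mb a_k\hat x_k\Bigr).
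\]
\item A data node of type $j$ collects $\mb r=(r_1,\dots,r_b)^T$ and forms $\mb d=\mb W^T\mb r$. Its new estimate on edge $l$ is
\begin{equation}\label{eq:soft}
\sum_iW_{li}\,\eta(d_i-W_{li}r_l),\qquad
\eta(d)=\frac{\tanh(\rho d)-\rho\,m(\rho)\,d}{1-\rho\,m(\rho)},
\end{equation}
clipped to $[-b^{1/8},b^{1/8}]$.
\end{enumerate}
The final decisions are the signs of the $d_i$ in round $T$. The detector uses $O(L+b)$ operations per bit per round. The next lemma, proved in Appendix~\ref{app:de}, describes its true error rate.

\begin{lemma}\label{lem:de}
Let $v_j^0=1$ and $v_j^{t+1}=\nu(\rho_j(\mb v^t))$. For a fixed inner precoder and fixed $T$, the upper limit of the BER as $b\to\infty$ is at most $\frac1L\sum_jQ\bigl(\sqrt{\rho_j(\mb v^T)}\bigr)$.\hfill$\Box$
\end{lemma}

\subsection{Design of the inner precoder}\label{sec:gram}

Fix $R\ge K$ and $\bg\ne\mb0$, and let $\hat\gamma=\max_k\gamma_k$. The desired eigenvalue law $\mu$ of the Gram matrix puts mass $1/R$ on each $\gamma_k$ and the remaining mass on zero. Let $v_\star$ be the largest minimizer on $[0,1]$ of
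\[
U(v)=\ell(v)+\psi(v),
\]
and define $\rho_\star$ by
\begin{equation}\label{eq:rhostar}
\frac{\rho_\star}{1+v_\star\rho_\star}=\int\frac{x}{1+v_\star x}\,d\mu(x)=2\ell'(v_\star).
\end{equation}
The function $U$ is a form of the replica potential in \cite{Takeda,LFSW}. We will choose the eigenvectors of the Gram matrix so that the recursion of Lemma~\ref{lem:de} passes every local minimum of $U$ above $v_\star$.

It is convenient to work first with inputs indexed by $\mathbb Z$. For an even continuous function $g$ from the circle to $[0,\hat\gamma]$, let $\mb J$ be the doubly infinite Toeplitz matrix with symbol $g$. Let $\mu_g$ be the law of $g$ at a uniform point, and let $\mb A=\mb J^{1/2}$. For $\mb v\in[0,1]^{\mathbb Z}$ and $\mb V=\operatorname{diag}(\mb v)$, define $\rho_j(\mb v)$ by \eqref{eq:rho}, and put
\[
\mb G(\mb v)=\mb A(\mb I+\mb A\mb V\mb A)^{-1}\mb A .
\]
Let $\mb v^{(j)}$ denote $\mb v$ with its $j$th entry set to zero. The matrix inversion lemma and differentiation give
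\begin{equation}\label{eq:G}
G_{jj}(\mb v)=\frac{\rho_j(\mb v)}{1+v_j\rho_j(\mb v)},\qquad
\frac{\partial\rho_j}{\partial v_k}=-G_{jk}(\mb v^{(j)})^2\quad(k\ne j).
\end{equation}
Entrywise convergence of $\mb v$ implies strong convergence of $\mb V$, so $\rho_j$ is continuous under entrywise convergence. The following lemma, proved in Appendix~\ref{app:symbol}, shows that any spectrum is compatible with weak interaction between every pair of inputs.

\begin{lemma}\label{lem:symbol}
For every $\delta>0$ there is such a symbol $g$ with $W_1(\mu_g,\mu)\le\delta$ and with $|G_{jk}(\mb v)|\le\delta$ for all $j\ne k$ and all $\mb v\in[0,1]^{\mathbb Z}$.\hfill$\Box$
\end{lemma}

Fix a small $\delta$, take this $g$, and set $\sigma=(1+\hat\gamma)\sqrt\delta$.

\emph{Step 1: A comparison recursion.} Let $w_j^t=v_\star$ for $j\le0$ and all $t$. For $j\ge1$, let $w_j^0=1$ and
\[
w_j^{t+1}=\max\bigl\{v_\star,\ \nu\bigl([\rho_j(\mb w^t)-\sigma]_+\bigr)\bigr\}.
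\]
The update preserves order and $\mb J$ commutes with shifts. By induction, $w_j^t$ is nonincreasing in $t$ and nondecreasing in $j$. It therefore converges to a fixed point $\mb w$ that is nondecreasing in $j$. Write $w_\infty=\lim_{j\to\infty}w_j$ and $r_j=[\rho_j(\mb w)-\sigma]_+$.

\emph{Step 2: The fixed point is close to $v_\star$.} Let $w_j(\tau)=(1-\tau)w_{j-1}+\tau w_j$, and let $\ell_g(v)=\frac12\int\log(1+vx)\,d\mu_g(x)$. We claim that
\begin{equation}\label{eq:shift}
2\ell_g(w_\infty)-2\ell_g(v_\star)=\int_0^1\sum_j(w_j-w_{j-1})\,G_{jj}(\mb w(\tau))\,d\tau .
\end{equation}
To see this, put $\mb X(\tau)=\log\bigl(\mb I+\mb A\operatorname{diag}(\mb w(\tau))\mb A\bigr)$. Since $\sum_j(w_j-w_{j-1})\le1$, the derivative of $\mb X(\tau)$ is of trace class, and its trace is the integrand in \eqref{eq:shift}. The right side is thus $\tr(\mb X(1)-\mb X(0))$. Shift invariance gives $X_{jj}(0)=X_{j-1,j-1}(1)$, so this trace telescopes to the difference between the limits of $X_{jj}(1)$ at $+\infty$ and at $-\infty$. The translates of $\mb w$ converge to the constants $w_\infty$ and $v_\star$, so those limits are $2\ell_g(w_\infty)$ and $2\ell_g(v_\star)$. This proves \eqref{eq:shift}.

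By \eqref{eq:G} and Lemma~\ref{lem:symbol}, $\rho_j(\mb w(\tau))\le\rho_j(\mb w)+\delta^2\le r_j+\sigma+\delta^2$. Hence
\[
G_{jj}(\mb w(\tau))\le\frac{r_j}{1+w_j(\tau)r_j}+\sigma+\delta^2 .
\]
If $w_j>w_{j-1}$, then $w_j>v_\star$, and so $w_j=\nu(r_j)$. By \eqref{eq:psi} and \eqref{eq:att},
\[
\int_0^1\frac{(w_j-w_{j-1})\,r_j}{1+w_j(\tau)r_j}\,d\tau=\log\frac{1+w_jr_j}{1+w_{j-1}r_j}\le2\psi(w_{j-1})-2\psi(w_j).
\]
We sum over $j$ in \eqref{eq:shift} and use $|\ell_g-\ell|\le\delta/2$ on $[0,1]$ to obtain
\[
U(w_\infty)\le U(v_\star)+\delta+(\sigma+\delta^2)/2 .
\]
Since $w_\infty\ge v_\star$, and $v_\star$ is the largest minimizer of the continuous function $U$, it follows that $w_\infty\to v_\star$ as $\delta\to0$. For a constant profile $v$ we have $G_{jj}=\int x/(1+vx)\,d\mu_g(x)$. Comparing $\mb w$ with the constant profile $w_\infty$, and using \eqref{eq:rhostar} and \eqref{eq:G}, we get
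\begin{equation}\label{eq:sat}
\inf_j\rho_j(\mb w)\ge\rho_\star-o(1)\qquad(\delta\to0).
\end{equation}

\emph{Step 3: A finite precoder.} Let $\mb J_L$ be the section of $\mb J$ on $\{1,\dots,L\}$. By Szeg\H o's theorem \cite{GS}, its empirical eigenvalue law tends to $\mu_g$. Form a list of $L$ targets consisting of $\lfloor L/R\rfloor$ copies of each $\gamma_k$, padded with zeros. For large $L$, the eigenvalues of $\mb J_L$ can be matched to the targets with average discrepancy at most $2\delta$. At most $2\sqrt\delta L$ of them then differ from their targets by more than $\sqrt\delta$.

Let $\mb J'$ have the eigenvectors of $\mb J_L$, with these exceptional eigenvalues replaced by $\hat\gamma$ and all others by their targets. Then
\[
\mb J_L-\sqrt\delta\,\mb I\preceq\mb J'\preceq\hat\gamma\,\mb I,
\]
and $J'_{jj}\ge\bar\gamma-\delta-\sqrt\delta>0$. To realize $\mb J'$, send the component of the input along each nonexceptional eigenvector with target $\gamma_k$ through its own use of mode $k$, with gain $\sqrt{\gamma_k/\lambda_k}$. This takes $\lfloor L/R\rfloor$ channel uses. Send each exceptional component through mode $1$ in an additional use, with gain $\sqrt{\hat\gamma/\lambda_1}$. As $L\to\infty$ and then $\delta\to0$, the rate tends to $R$ and the upper limit of the power is at most $P(\bg)$.

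Let $\rho'_j$ be the SINR \eqref{eq:rho} for $\mb J'$. For $\mb v\in[0,1]^L$, its minimizer satisfies $\|\mb x\|^2\le1+\rho_j'(\mb v)\le1+\hat\gamma$. Using the same $\mb x$ for $\mb J$ gives $\rho'_j(\mb v)\ge\rho_j(\mb v)-\sigma$, where $\mb v$ is extended by zeros. By induction, the recursion of Lemma~\ref{lem:de} for $\mb J'$ satisfies $v_j^t\le w_j^t$ for $1\le j\le L$. Hence $\liminf_{T\to\infty}\rho'_j(\mb v^T)\ge\rho_j(\mb w)-\sigma$. Choosing $\delta$, $L$, $T$ and $b$ in that order, and applying \eqref{eq:sat} and Lemma~\ref{lem:de}, we arrive at the following result.

\begin{proposition}\label{prop:ach}
For every channel, every $R\ge K$ and every $\bg\ne\mb0$, the triple $\bigl(R,P(\bg),Q(\sqrt{\rho_\star})\bigr)$ is achievable with the iterated BDFD.\hfill$\Box$
\end{proposition}

\section{Bit Error Rate Performance}\label{sec:ber}

We now show that Propositions~\ref{prop:conv} and~\ref{prop:ach} meet.

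\subsection{Attaining the matched filter bound}

We need two lower bounds on $\psi$. The cutoff rate bound $I_b(\rho)\ge\log2-\log(1+e^{-\rho/2})$, used at $\rho=2\log(1/v)$, gives
\begin{equation}\label{eq:psi1}
\psi(v)\ge\log2-v\log(e/v).
\end{equation}
For $0\le t<1$ and $\rho=t/(1-t)$, let $D(t)=\frac12\log(1+\rho)-I_b(\rho)$. Using this $\rho$ in \eqref{eq:psi} gives
\begin{equation}\label{eq:psi2}
\psi(v)\ge-\tfrac12\log(1-t+tv)-D(t).
\end{equation}
Expanding $m(\rho)=1-E\tanh(\rho+\sqrt\rho Z)=1-\rho+\rho^2-\frac53\rho^3+O(\rho^4)$ shows that $D(t)=t^4/12+O(t^5)$. In particular, the constant in \eqref{eq:quartic} cannot be improved.

Suppose that $R\ge K$, that $\bar\gamma$ is large in terms of $K$, and that
\begin{equation}\label{eq:strong}
\ell(1)\ge\log2+c^4/12+A_0c^5
\end{equation}
for an absolute constant $A_0>0$ fixed below. We first show that
\begin{equation}\label{eq:small}
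2Rv_\star\log(e/v_\star)\le1 .
\end{equation}
Since $U(v_\star)\le U(0)=\log2$, it suffices to show that $U(v)>\log2$ for each $v$ that violates this inequality. Let $R_0$ be a large constant depending on $K$.

If $R\le R_0$, such $v$ are bounded away from zero. The second bound in \eqref{eq:ell} then gives $\ell(v)>\log2$ once $\bar\gamma$ is large.

If $R>R_0$, such $v$ exceed $R^{-2}$, and $c\le K/R$ is small. By \eqref{eq:ell},
\[
U(v)-\ell(1)\ge\psi(v)+\tfrac c2\log v .
\]
On $[R^{-2},\frac12]$ the right side is at least $\psi(\frac12)-(K/R)\log R$. This is positive for large $R_0$, because $I_b'(0)=\frac12$ implies $\psi(\frac12)>0$. For $v=1-x$ with $0\le x\le\frac12$, we use \eqref{eq:psi2} and $\log v\ge-x-x^2$ to get
\[
U(v)-\ell(1)\ge\tfrac x2\bigl(t-c(1+x)\bigr)-D(t).
\]
If $x>c$, the choice $t=2c$ makes this at least $c^2/4-O(c^4)>0$. If $x\le c$, the choice $t=c(1+c)$ makes it at least $-c^4/12-O(c^5)$. Taking $A_0$ larger than the constant in the last term proves \eqref{eq:small}.

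Next, \eqref{eq:psi1} and $U(v_\star)\le\log2$ give
\begin{equation}\label{eq:low}
\ell(v_\star)\le v_\star\log(e/v_\star).
\end{equation}
By \eqref{eq:ell} and \eqref{eq:small}, $\log(1+v_\star R\bar\gamma)\le2Rv_\star\log(e/v_\star)\le1$. Since $\log(1+x)\ge x/2$ on $[0,e-1]$, this forces $v_\star\le e^{1-\bar\gamma/4}$. Moreover, $\ell(1)\ge\log 2$ and $\log(1+x)\le\sqrt x$ give $2R\log2\le\sqrt{KR\bar\gamma}$, so that
\begin{equation}\label{eq:RK}
R\le K\bar\gamma .
\end{equation}
Finally, \eqref{eq:rhostar} gives
\[
\rho_\star\ge2\ell'(v_\star)\ge\bar\gamma-v_\star R\bar\gamma^2\ge\bar\gamma-K\bar\gamma^3e^{1-\bar\gamma/4}.
\]
We have proved the following.

\begin{proposition}\label{prop:mfb}
If $R\ge K$, \eqref{eq:strong} holds, and $\bar\gamma$ exceeds a constant depending only on $K$, then $\rho_\star\ge\bar\gamma-e^{-\bar\gamma/5}$.\hfill$\Box$
\end{proposition}

\subsection{The minimum power}

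\begin{theorem}\label{thm:main}
For each $K$ there is a constant $A$ with the following property. For every channel with $K$ modes, every $\eps\le0.1$, and every rate with $K\le R\le\eps^{-1/6}$ and $R+\log\Gamma\ge A$,
\[
\left|\frac{P_{\min}(R,\eps)}{P_\star}-1\right|\le\frac A{(R+\log\Gamma)^4},
\]
where $P_\star$ is given by \eqref{eq:Pstar}. The upper bound on $P_{\min}$ is achieved with the iterated BDFD.
\end{theorem}

\begin{IEEEproof}
Implied constants depend only on $K$. Put $\theta=(R+\log\Gamma)^{-4}$ and $A_1=2(\log2+\frac1{12}+A_0)$. For large $A$, the hypotheses make $\theta$ small and $\Gamma$ large.

Call the rate \emph{low} if $R\le(\log\Gamma)/A_1$. At a low rate, \eqref{eq:ell} shows that $\bar\gamma\ge\Gamma$ implies $\ell(1)\ge A_1/2$. Since $c\le1$, this implies \eqref{eq:strong}.

At any other rate, $R\ge(R+\log\Gamma)/(1+A_1)$. We may then assume that $R>2K$, $c^3\le1/16$ and $c^4=O(\theta)$. Multiplying $\bg$ by $1+\tau$, with $0\le\tau\le1$, raises $\ell(1)$ by at least $c\tau/4$, by \eqref{eq:ell}. It multiplies $c$ by at most $1+\tau$, and so raises $c^4/12$ by at most $2\tau c^4\le c\tau/8$. Hence it raises $\ell(1)-c^4/12$ by at least $c\tau/8$.

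\emph{Upper bound.} Let $\bg$ solve \eqref{eq:Pstar}. Take $\tau=\theta$ at a low rate and $\tau=\max\{\theta,256A_0c^4\}$ otherwise. Then $\tau=O(\theta)$, and $(1+\tau)\bg$ satisfies \eqref{eq:strong}. By \eqref{eq:RK} and $\Gamma\le\bar\gamma$,
\[
\tau\bar\gamma\ge\bar\gamma\,(K\bar\gamma+\log\bar\gamma)^{-4}\ge e^{-\bar\gamma/5}.
\]
Proposition~\ref{prop:mfb}, applied to $(1+\tau)\bg$, gives $\rho_\star\ge\Gamma$. Proposition~\ref{prop:ach} then gives $P_{\min}\le(1+\tau)P_\star$.

\emph{Lower bound.} Let $(R,P,\eps)$ be achievable. The vectors supplied by Proposition~\ref{prop:conv} along the achieving sequence are bounded. Let $\bg$ be a limit point, so that $P(\bg)\le P$ and $\bar\gamma\ge\Gamma$. At a low rate, $\bg$ is feasible for \eqref{eq:Pstar}. Otherwise $\ell(1)-c^4/12\ge\log2-h(\eps)$. Some $\gamma_k$ is at least $1$, so $c\ge1/(2R)$, and $(1+\tau)\bg$ is feasible for $\tau=16Rh(\eps)$. Since $R\le\eps^{-1/6}$, we have $\tau/\theta=O(\eps^{-5/6}h(\eps))=O(1)$. Thus $P_\star\le(1+O(\theta))P$.
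\end{IEEEproof}

\section{Performance Analysis}

We now compare the optimum with the classical BDFD and with the Shannon limit. Let $\lambda_g=(\prod_k\lambda_k)^{1/K}$. Let $R_{\rm Sh}(P)$ be the waterfilling capacity in bits per channel use, and let $P_{\rm Sh}(R)$ be its inverse.

\subsection{Fixed rate}

Fix the channel and $R\ge K$, and let $P\to\infty$. Every $\bg$ with $P(\bg)\le P$ has $\bar\gamma\le\lambda_1P/R$. The choice $\bg=(\lambda_1P,0,\dots,0)$ attains this value and eventually satisfies \eqref{eq:strong}. By Propositions~\ref{prop:conv}--\ref{prop:mfb}, the least achievable BER is
\[
(1+o(1))\,Q\bigl(\sqrt{\lambda_1P/R}\bigr).
\]
At $R=K$, the zero-forcing design of \cite{Xu} with perfect feedback has BER $Q(\sqrt{\lambda_gP/R})$. The optimum therefore gains a factor $\lambda_1/\lambda_g$ in power, and error propagation does not even cost a constant factor in the BER.

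\subsection{High rate}

Fix the channel and let $\beta=R/K\to\infty$, with $\eps\le R^{-6}$ and $\Gamma\le(4^\beta-1)/\beta$. The last condition allows the BER to be doubly exponentially small in $\beta$.

For large $r$, the least power for which $\frac12\sum_k\log(1+\gamma_k)\ge r$ is $Ke^{2r/K}/\lambda_g-\sum_k1/\lambda_k$. The corresponding allocation has $\sum_k\gamma_k\ge K(e^{2r/K}-1)$. With $r=R\log2+K/(12\beta^3)$, this allocation is feasible for \eqref{eq:Pstar}. A solution of \eqref{eq:Pstar} thus has $1+\gamma_k=O(4^\beta)$ for every $k$. The product of these numbers is at least $4^{K\beta}$, so each is of order $4^\beta$, and $c=\beta^{-1}(1-O(4^{-\beta}))$. It follows that $P_\star/P_{\rm Sh}=e^{1/(6\beta^3)}(1+O(4^{-\beta}))$, and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:gap}
\frac{P_{\min}(R,\eps)}{P_{\rm Sh}(R)}=1+\frac1{6\beta^3}+O(\beta^{-4}).
\end{equation}
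With $2^\beta$-ary PAM, the zero-forcing design of \cite{Xu} needs power $K\Gamma(4^\beta-1)/(3\lambda_g)$ to make each nearest-neighbor error probability equal to $\eps$. This is about $\Gamma/3$ times the Shannon limit, or $8.8$~dB at $\eps=10^{-6}$. At $\beta=4$, the rate of 256-QAM, the leading term of \eqref{eq:gap} is $0.011$~dB.

\subsection{A guarantee for every channel}

The last figure evaluates only a leading term. The next result has explicit constants and does not depend on $K$.

\begin{theorem}\label{thm:num}
For every channel and every power $P$ such that $R=0.997\,R_{\rm Sh}(P)$ is at least $4K$, the triple $(R,P,10^{-6})$ is achievable with the iterated BDFD.
\end{theorem}

\begin{IEEEproof}
Let $\bg$ be the waterfilling allocation. Then $c\le\frac14$ and $\ell(1)=(\log2)/0.997>\log2+0.002$.

The number $D(t)$ is the relative entropy of $\sqrt t\,s+\sqrt{1-t}\,Z$ with respect to $Z$. It is at most the R\'enyi divergence of order two, which a Gaussian integral evaluates:
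\[
D(t)\le-\frac12\log(1-t^2)-\frac{t^2}{1-t^2}+\log\cosh\frac t{1-t^2}.
\]
This gives $D(0.3)<0.0017$ and $D(0.6)<0.05$. By \eqref{eq:ell} and \eqref{eq:psi2},
\[
U(v)\ge\ell(1)+\Delta_t(v)-D(t),\qquad \Delta_t(v)=\tfrac18\log v-\tfrac12\log(1-t+tv).
\]
The function $\Delta_t$ is concave in $\log v$, so on an interval it suffices to check the endpoints. We have $\Delta_{0.3}(1)=0$ and $\Delta_{0.3}(0.7)>0.002$. We also have $\Delta_{0.6}(0.7)>0.054$ and $\Delta_{0.6}(0.06)>0.063$. Hence $U>\log2$ on $[0.06,1]$.

On $[0.01,0.06]$, \eqref{eq:ell} and \eqref{eq:psi1} give
\[
U(v)-\log2\ge\log2+\tfrac18\log v-v\log(e/v).
\]
The right side is concave in $\log v$ on this interval and exceeds $0.06$ at both ends. Therefore $v_\star<0.01$.

By \eqref{eq:ell}, $\ell(0.01)>0.117$, so concavity gives $\ell(v_\star)\ge11.7\,v_\star$. Inequality \eqref{eq:low}, which holds for every $\bg$, now gives $v_\star<3\times10^{-5}$ and $\ell(v_\star)<0.0004$. By concavity again,
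\[
\rho_\star\ge2\ell'(v_\star)\ge2\,(0.117-0.0004)/0.01>23 .
\]
Since $Q(\sqrt{23})<10^{-6}$, Proposition~\ref{prop:ach} completes the proof.
\end{IEEEproof}

By Fano's inequality, no system with this BER, coded or not, has a rate above $1.0001\,R_{\rm Sh}(P)$.

\section{Conclusion}

We have determined, asymptotically at low BER, the least power at which a linear precoder and an unrestricted detector can deliver uncoded bits over a known channel. The only constraints are the matched filter bound and Shannon's bound with a quartic correction. Iterated soft decision feedback attains the limit with its own decisions fed back. At high rates, the familiar SNR gap of uncoded transmission is therefore not inherent in linear precoding. Two questions remain open: whether the achievable performance in Proposition~\ref{prop:ach} is exactly optimal at a fixed rate and a fixed small BER, and how short the blocks can be made.

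\appendices

\section{Proof of Lemma~\ref{lem:de}}\label{app:de}

Write the message from a channel node as $r=x+n$. The filter has unit gain on $x$. Thus $n$ is a linear combination of the noise at that node and of the errors $x-\hat x$ on its other edges. In \eqref{eq:soft}, the argument $d_i-W_{li}r_l$ does not involve $r_l$. The new error on an edge is therefore a function of the bits of its data node and of the variables $n$ on the other edges of that node.

By induction and the girth condition, in every round $t\le T$ the following statements hold. The errors entering a channel node are independent of each other and of its noise. The variables $n_1,\dots,n_b$ entering a data node are independent of each other and of its bits. The law of each of these variables depends only on the round and the type of the edge. All of them have mean zero, because every operation is odd.

We show by induction that $\limsup_{b\to\infty}e_j^t\le v_j^t$. This holds for $t=0$, since $e_j^0=1$. Assume it for round $t$, and consider a data node of type $j$. Then $\rho=\rho_j(\mb e^t)$ stays in a compact subset of $(0,\infty)$, and the filter coefficients stay bounded. Independence, the choice of filter and the clipping give
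\[
\frac1b\sum_lE\,n_l^2=\frac1\rho,\qquad E\,n_l^4=O(b^{1/2}).
\]
Hence $d_i-s_i=\sum_lW_{li}n_l$ has variance $1/\rho$ and a bounded fourth moment. By Lyapunov's central limit theorem it is asymptotically Gaussian, uniformly in $i$.

The covariance matrix of $\mb d-\mb s$ has squared Frobenius norm $\sum_l(En_l^2)^2=O(b^{3/2})$. All but $o(b^2)$ pairs of its coordinates thus have covariance $o(1)$. By the two-dimensional Lyapunov theorem, these pairs are asymptotically independent.

For $d=s+Z/\sqrt\rho$, the posterior mean of $s$ is $\tanh(\rho d)$, whose derivative in $d$ has mean $\rho\,m(\rho)$. Gaussian integration by parts gives $E[(\tan\!\mathrm{h}(\rho d)-s)(d-s)]=m(\rho)$. It follows that
\[
E\,\eta'(d)=0,\qquad E(\eta(d)-s)^2=\frac{m(\rho)}{1-\rho\,m(\rho)}=\nu(\rho).
\]
Since $\eta'$ and $\eta''$ are bounded, we conclude that
\[
\frac1bE\|\eta(\mb d)-\mb s\|^2=\nu(\rho)+o(1),
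\]
and that the bounded variable $\alpha=\frac1b\sum_i\eta'(d_i)$ tends to zero in probability.

By Taylor's theorem, the unclipped estimate in \eqref{eq:soft} equals
\[
[\mb W\eta(\mb d)]_l-\alpha\,r_l+O(b^{-1/2}r_l^2).
\]
We take mean squares averaged over $l$. Since $\mb W$ is orthogonal, the first term differs from $x_l$ by $\nu(\rho)+o(1)$ in this sense. The second term has mean square $E[\alpha^2\|\mb d\|^2/b]=o(1)$, by the Cauchy--Schwarz inequality and the fourth moment bound. The third has mean square $O(b^{-1/2})$. Clipping increases the absolute error by at most $[\,|x_l|-b^{1/8}]_+$, whose mean square is at most $b^{-1/4}Ex_l^4\le3b^{-1/4}$.

Thus $e_j^{t+1}\le\nu(\rho_j(\mb e^t))+o(1)$. The map $\mb e\mapsto\nu(\rho_j(\mb e))$ is continuous and nondecreasing, which completes the induction. In round $T$, the central limit theorem shows that the sign of $d_i$ is wrong with probability $Q(\sqrt{\rho_j(\mb e^T)})+o(1)$. The lemma follows.\hfill$\Box$

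\section{Proof of Lemma~\ref{lem:symbol}}\label{app:symbol}

Choose a monotone function $f_0$ with values in $[0,\hat\gamma]$ such that $f_0(Z)$ has law $\mu$. Restrict it to a long interval, extend it periodically, and take a Fej\'er mean of high order. This produces a finite sum $f(x)=\sum_\omega f_\omega e^{\mathrm i\omega x}$ with values in $[0,\hat\gamma]$, for which the law of $f(Z)$ is within $\delta/2$ of $\mu$ in $W_1$. Put $B=\sum_\omega|f_\omega|$ and $\Omega=\max|\omega|$. For integers $d$ and $q$, define
\[
g(\vartheta)=f(\phi(\vartheta)),\qquad \phi(\vartheta)=\sqrt{2/d}\,\sum_{a=1}^d\cos(q^a\vartheta).
\]
We will take $d$ large and then $q$ large.

Let $\tilde\phi=\sqrt{2/d}\sum_a\cos\vartheta_a$, with independent uniform angles $\vartheta_a$. For fixed $d$, each moment of $\phi$ equals that of $\tilde\phi$ once $q$ is large. The law of $\tilde\phi$ tends to that of $Z$ as $d\to\infty$. Hence $W_1(\mu_g,\mu)\le\delta$ for $d$ and then $q$ large.

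Next, choose a polynomial $p(x)=\sum_np_nx^n$ within $\delta/(2\hat\gamma)$ of $1/(1+x)$ on $[0,\hat\gamma]$. For every $\mb v$, the operator $\mb G(\mb v)$ is then within $\delta/2$ in norm of $\sum_np_n\mb J(\mb V\mb J)^n$. The Fourier coefficients of $\phi$ are nonnegative, so those of $g$ are bounded in modulus by those of $Be^{\Omega\phi}$. Since $0\le v_k\le1$, the $(j,k)$ entry of $\mb J(\mb V\mb J)^n$ is bounded in modulus by $B^{n+1}$ times the Fourier coefficient of $e^{(n+1)\Omega\phi}$ at $j-k$. As $p$, $B$ and $\Omega$ do not depend on $d$ or $q$, it remains to show that, for each fixed $t\ge0$, the Fourier coefficients of $e^{t\phi}$ at nonzero frequencies are uniformly small.

Let $\kappa_{\mb x}$, for $\mb x\in\mathbb Z^d$, be the Fourier coefficients of $e^{t\tilde\phi}$. They are nonnegative, summable, and invariant under signed permutations of $\mb x$. Parseval's identity and $Ee^{y\cos\vartheta}\le e^{y^2/4}$ give $\sum_{\mb x}\kappa_{\mb x}^2\le e^{2t^2}$. Every $\mb x\ne\mb0$ has at least $d$ distinct signed permutations, so $\kappa_{\mb x}\le e^{t^2}/\sqrt d$.

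The Fourier coefficient of $e^{t\phi}$ at $k\ne0$ is the sum of $\kappa_{\mb x}$ over the solutions of $\sum_ax_aq^a=k$. At most one solution satisfies $\max_a|x_a|<q/2$, and it is nonzero. The coefficient is therefore at most
\[
\frac{e^{t^2}}{\sqrt d}+\sum_{\mb x:\,\max_a|x_a|\ge q/2}\kappa_{\mb x}.
\]
This bound does not depend on $k$, and it is arbitrarily small for $d$ and then $q$ large.\hfill$\Box$

\end{document}
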